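\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{booktabs,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{DQFNN: A Quantum-Fuzzy Neural Network with Provably Near-Optimal Classification Accuracy under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum-fuzzy image classifiers such as the HQFNN of Yao and Guo are accurate on ideal simulators. Nothing guarantees that this accuracy survives noise, or that another circuit would not do better. This paper introduces a Dithered Quantum Fuzzy Neural Network (DQFNN) with guarantees of both kinds. Its fuzzifier consists of unentangled qubits with random biases and has depth at most $1/(2p)$ at noise strength $p$. Its rule layer is an exact product t-norm. Take any quantum network that uploads each of $d$ features at most $L$ times through depolarized rotations, even one whose other operations are perfect. We prove that DQFNN reproduces its output on every input, within error $\varepsilon$, using $O(L+p^{-1}\log^3(d/\varepsilon))$ uploads per feature. It therefore matches the accuracy of every such network on every dataset, within $\varepsilon$. Exact reproduction costs $\Theta(L/\sqrt p)$ uploads in the worst case. DQFNN also preserves the most probable class of any noiseless network exactly, under each of four standard noise channels, and it attains the optimal approximation rate under depolarizing noise. All results are theoretical, and no experiments are reported.
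\end{abstract}

\begin{IEEEkeywords}
Quantum Neural Network, Fuzzy Neural Network, Data Re-Uploading, Noise Robustness, Image Classification.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{mage} classifiers must often work with uncertain features. Fuzzy neural networks describe this uncertainty by graded memberships, and parameterized quantum circuits supply flexible membership functions. The Highly Quantized Fuzzy Neural Network (HQFNN) \cite{yao} combines the two behind a convolutional stem. It reports accuracies of 99.40\% on MNIST and 92.81\% on Fashion-MNIST, ahead of six baselines.

That result leaves three gaps. First, it compares finitely many models on finitely many datasets. Second, the accuracies come from an ideal simulator. Robustness is assessed through state fidelity, which falls to 0.7757 under depolarizing noise of strength 0.1. At that strength, the 24 gates of a membership circuit keep only $0.9^{24}\approx8\%$ of its contrast. Third, the rule layer is a classical convolution that stands in for a fuzzy conjunction.

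The Dithered Quantum Fuzzy Neural Network (DQFNN) addresses all three. We measure cost by the number of uploads, meaning data-encoding gates, spent on each feature over all shots. We make three contributions.

\begin{enumerate}[label=\arabic*)]
\item DQFNN matches \emph{every} angle-encoded network with depolarized uploads, on every input, within $\varepsilon$. It needs a constant factor more uploads, plus an additive $O(p^{-1}\log^3(d/\varepsilon))$ (Theorem~\ref{thm:main}). The factor does not depend on the dimension, the noise strength or the task. The rival may use entanglement, feedback and error correction.
\item DQFNN reproduces the class probabilities of any noiseless network exactly, up to a chosen uniform admixture that preserves their order. The cost is polynomial, and is optimal in all parameters when depolarizing noise dominates (Theorem~\ref{thm:cancel}). For HQFNN's own memberships we obtain an explicit reduction in error at equal cost (Proposition~\ref{prop:hq}).
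\item We determine the overhead of exact reproduction, $\Theta(p^{-1/2})$, and the best approximation rate that any network with depolarized uploads can achieve (Theorems~\ref{thm:exact} and~\ref{thm:rate}).
\end{enumerate}

The improvement consists of proved guarantees. We do not claim a higher measured benchmark score.

Section II reviews earlier work. Section III defines the network, Section IV proves the results, and Section V discusses their limits.

\section{Related Work}
\subsection{Image Classification}
Convolutional networks \cite{lecun} remain the usual front end of hybrid quantum classifiers, including recent fusion models \cite{hou}. In 2019 Cohen et al.\ \cite{cohen} certified classical classifiers by averaging them over Gaussian input noise. Hybrid models, by contrast, are mostly ranked by simulation, which cannot rule out a better architecture.

\subsection{Fuzzy Inference}
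Zadeh \cite{zadeh} introduced graded membership. Takagi and Sugeno \cite{ts} formed outputs by averaging rule consequents with weights given by firing strengths. Wang and Mendel \cite{wm} proved universal approximation with Gaussian memberships. These results assume that memberships are evaluated without error.

\subsection{Quantum Machine Learning}
P\'erez-Salinas et al.\ \cite{ps} proposed data re-uploading in 2020. Yu et al.\ \cite{yu} gave approximation rates for noiseless circuits, and Recio-Armengol et al.\ \cite{recio} bounded single-shot classification error from below. In 2026 Jing et al.\ \cite{jing} and Wang et al.\ \cite{wang} found optimal query counts for multivariate polynomials with noiseless queries. Gonon et al.\ \cite{gonon} proved approximation bounds for one noisy architecture and removed its depolarizing bias by affine post-processing. Our results count shots and come with lower bounds over all architectures.

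The closest ideas come from metrology. Demkowicz-Dobrza\'nski et al.\ \cite{dkg} bounded precision by simulating noisy gates with classical randomness, and Macieszczak \cite{mac} did so with Gaussian phases. Saxena et al.\ \cite{saxena} identified smoothing of an encoding with dephasing. Lemma~\ref{lem:blur} adapts these ideas. Huang et al.\ \cite{huang} show that a separable protocol has optimal scaling for detecting one weak signal under dephasing. Theorem~\ref{thm:main} gives a statement of this type for the whole output of an arbitrary protocol with any number of parameters.

We also borrow multiscale phase estimation \cite{higgins,kimmel}, noise twirling \cite{wallman}, and the inversion of a positive kernel on polynomials \cite{fang}. Lemma~\ref{lem:gauss} follows the signed-kernel approach of Lou et al.\ \cite{lou}. Its specific feature is exponentially small error at only a constant loss in variance.

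\subsection{Quantum-Fuzzy Fusion for Machine Learning}
Acampora et al.\ \cite{acampora} evaluated fuzzy rules on a quantum register through an oracle. Trainable hybrids followed, namely QFNN \cite{tiwari}, QA-HFNN \cite{wu} and HQFNN \cite{yao}. In 2026 a quantum defuzzifier was applied to hyperspectral data \cite{lin}. To our knowledge, none of these models has an optimality guarantee under noise.

\section{Methodology}
Let $\T=\mathbb R/2\pi\mathbb Z$. A classical stem produces angles $x\in\T^d$. An \emph{upload} of feature $j$ is a gate $R_y(x_j+b)$, with a bias $b$, followed by a noise channel. DQFNN has three modules, and Algorithm~\ref{alg} summarizes one run.

\textbf{Quantum Membership Function (QMF):}
A feature is fuzzified by a \emph{bank} of qubits arranged in levels $\ell=0,\dots,J$. Put $k=2^J$ and fix integers $N\ge N'\ge200$. Level $J$ has $N_J=N$ qubits, and level $\ell<J$ has $N_\ell=(J-\ell+1)N'$.

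A qubit on level $\ell$ starts in $|0\rangle$ and receives $2^\ell$ uploads. Every bias is drawn independently and uniformly from $\T$. This is the dither. There are no other gates, so a bank has depth $k$ and uses at most $kN+3kN'$ uploads. A feature may have several independent banks.

For fixed biases, a Pauli-$Z$ measurement of qubit $i$ gives $z_i=\pm1$ with probability $\mu_i(z_i\mid x)$. These two functions of $x$ are complementary fuzzy sets.

\textbf{Rule Layer:}
There is one rule for each sign string $z$. Its firing strength is
\begin{equation}
w_z(x)=\prod_i\mu_i(z_i\mid x).
\end{equation}
This is the Born probability of $z$. The product t-norm and the normalization $\sum_zw_z=1$ are thus exact and need no gates.

Each rule has one \emph{centre} per bank. Let $B_i$ be the sum of the biases on qubit $i$, and set
\begin{equation}
S_\ell=\sum_{i\text{ on level }\ell}z_i\,e^{-\mathrm iB_i}.
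\end{equation}
Let $c_0=\arg S_0$. For $\ell\ge1$, let $c_\ell$ be the solution of $2^\ell c_\ell=\arg S_\ell$ in $\T$ that is nearest to $c_{\ell-1}$. The centre is $c=c_J$. For each fixed $z$, the $S_\ell$ are independent, rotation invariant and almost surely nonzero, so ties have probability zero.

\textbf{Quantum Defuzzification (QD):}
A \emph{consequent map} $g$ sends the list of centres to a state of the output register. For classification this state is diagonal, that is, a vector of class probabilities. The defuzzifier prepares it, controlled on $z$. The output is the Takagi--Sugeno average
\begin{equation}
\E_b\sum_zw_z(x)\,g\bigl(c(z,b)\bigr).
\end{equation}
The control is in the computational basis, so this step can equally be performed after measuring $z$. All trainable parameters belong to $g$, and the rules are never listed.

\begin{algorithm}[t]
\caption{One Run of DQFNN}\label{alg}
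\begin{algorithmic}[1]
\REQUIRE Features $x$, bank sizes, consequent map $g$.
\STATE Draw all biases independently and uniformly.
\STATE Apply the uploads and measure every qubit.
\STATE Compute the centre of each bank.
\RETURN The state $g(c)$, or a label drawn from it.
\end{algorithmic}
\end{algorithm}

\section{Analysis}
\subsection{Settings}
\textit{I. Noise:} We use the four channels of \cite{yao}, with strength $0<p\le1/4$, and write $\eta=1-p$. They map the Bloch coordinates $(r_x,r_z)$ to $(\alpha r_x,\beta r_z+\gamma)$ as in Table~\ref{tab:noise}. Every gate of the fuzzifier is noisy. Preparation, measurement and the evaluation of $g$ are ideal.

\begin{table}[t]
\caption{The Four Noise Channels.}\label{tab:noise}
\centering
\begin{tabular}{lccc}
\toprule
Channel & $\alpha$ & $\beta$ & $\gamma$\\
\midrule
Depolarizing & $1-p$ & $1-p$ & $0$\\
Amplitude damping & $\sqrt{1-p}$ & $1-p$ & $p$\\
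Bit flip & $1$ & $1-2p$ & $0$\\
Phase flip & $1-2p$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\textit{II. Baselines:} An \emph{$L$-network} is any procedure that accesses $x$ only through uploads, at most $L$ per feature over all shots. Its other operations are arbitrary and may be noiseless. They may include entangling gates, measurements, feedback, randomness and classical layers. Its output is a finite-dimensional state $\rho(x)$. We call it \emph{depolarized} if its uploads suffer depolarizing noise of strength $p$.

An upload is affine in $e^{\pm\mathrm ix_j}$. Hence $\rho$ is a trigonometric polynomial of degree at most $L$ in each variable. Depolarizing noise commutes with single-qubit unitaries, so the choice of rotation axis is immaterial. If a model uploads rescaled or combined features, each distinct angle counts as a feature. The quantum branch of HQFNN, with $m$ memberships per feature, $n$ uploads in each and $S$ shots, is an $mnS$-network.

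\textit{III. Conventions:} The letter $C$ denotes absolute constants that may change from line to line. Our constructions work under \emph{each} channel in Table~\ref{tab:noise}, with $g$ depending on the channel. Our lower bounds concern depolarizing noise.

\textit{IV. The Fuzzifier:} The dither turns gate noise into an additive error whose law does not depend on the input.

\begin{lemma}\label{lem:bank}
Let $k\le1/(2p)$ and $y=e^{-N'/96}$. The error $\Delta=c-x$ of a bank, taken in $(-\pi,\pi]$, has a symmetric law independent of $x$. There is a bounded symmetric variable $\Delta'$, also with law independent of $x$, such that
\begin{enumerate}[label=(\roman*)]
\item $\Delta=\Delta'$ and $|\Delta|<\pi/3$, except with probability at most $4y$;
\item $\E\Delta'^{2j}\le\bigl(144\pi^2/(Nk^2)\bigr)^j(2j-1)!!$ for all $j\ge1$;
\item $\E\Delta^2\le\E\Delta'^2+36\pi^2y/k^2$.
\end{enumerate}
\end{lemma}

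\begin{proof}
Consider a qubit with $n=2^\ell$ uploads. Its angles $\theta_t=x+b_t$ are independent and uniform, whatever $x$ is. Put $\Theta_t=\theta_1+\dots+\theta_t$ and $Y=ze^{-\mathrm i\Theta_n}$. The law of $Y$ does not depend on $x$, and $ze^{-\mathrm iB}=e^{\mathrm inx}Y$.

Let $\zeta_t=r_z+\mathrm ir_x$ after $t$ uploads, and let $\lambda=(\alpha+\beta)/2$. Then $\zeta_0=1$ and
\begin{equation}\label{eq:rec}
\zeta_t=\lambda e^{\mathrm i\theta_t}\zeta_{t-1}+\tfrac{\beta-\alpha}{2}e^{-\mathrm i\theta_t}\bar\zeta_{t-1}+\gamma .
\end{equation}
Averaging over $\theta_t$ and inducting gives $\E[\zeta_te^{-\mathrm i\Theta_t}]=\lambda^t$. Since $\E[z\mid\theta]=\beta\operatorname{Re}(e^{\mathrm i\theta_n}\zeta_{n-1})+\gamma$,
\begin{equation}\label{eq:a}
a:=\E Y=\tfrac12\beta\lambda^{n-1}\ge\tfrac12(1-2p)(\tfrac12+p)>\tfrac16 .
\end{equation}
Here we used $\beta\ge1-2p$, $\lambda\ge1-p$ and $np\le1/2$. Negating all angles conjugates every $\zeta_t$ in \eqref{eq:rec}, so $Y$ and $\bar Y$ have the same law.

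Let $\psi_\ell\in(-\pi,\pi]$ be the argument of the sum of the $Y$'s on level $\ell$. The errors $c_\ell-x$ obey the recursion that defines $c_\ell$, with $\psi_\ell$ in place of $\arg S_\ell$. That recursion commutes with negation. This proves the first claim.

Let $0<t\le\pi/2$. If $|\psi_\ell|\ge t$, then $\sum\operatorname{Im}(Ye^{-\mathrm it})\ge0$ or $\sum\operatorname{Im}(Ye^{\mathrm it})\le0$. The summands lie in $[-1,1]$ and have means $\mp a\sin t$. Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
\Pr(|\psi_\ell|\ge t)\le2\exp(-N_\ell\sin^2t/72).
\end{equation}
Set $\Delta'=\psi_J/k$. For $t\le\pi$ we have $\sin\min(t,\pi/2)\ge t/\pi$, so $\Pr(|\psi_J|\ge t)\le2e^{-Nt^2/(72\pi^2)}$. Integration gives $\E\psi_J^{2j}\le2\,j!\,(72\pi^2/N)^j$, which implies (ii).

Call level $\ell$ bad if $|\psi_\ell|\ge\pi/3$. By \eqref{eq:tail} this has probability at most $2y^{J-\ell+1}$, and $y\le1/8$. If levels $0,\dots,\ell$ are good, then $c_\ell-x=\psi_\ell/2^\ell$. This follows by induction, since $|\psi_\ell/2^\ell-\psi_{\ell-1}/2^{\ell-1}|<\pi/2^\ell$, which is half the spacing of the solutions. A union bound gives (i).

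Step $i$ of the recursion moves the centre by at most $\pi/2^i$. So if $\ell$ is the first bad level, then $|\Delta|\le3\pi/2^\ell$. These events contribute at most
\[
\sum_{\ell=0}^J9\pi^24^{-\ell}\cdot2y^{J-\ell+1}\le36\pi^2y/k^2
\]
to $\E\Delta^2$, which proves (iii).
\end{proof}

Given $0<h\le1$ and an integer $r\ge1$, let $k$ be the largest power of two not exceeding $\min\{1/h,1/(2p)\}$. Take $N=N'=\lceil C(r+(kh)^{-2})\rceil$ with $C$ large. We call the result an \emph{$(h,r)$-bank}. By Lemma~\ref{lem:bank},
\begin{equation}\label{eq:mom}
\E\Delta^2\le h^2,\qquad\E\Delta'^{2j}\le h^{2j}(2j-1)!!,
\end{equation}
and the exception in (i) has probability at most $16^{-r}$. Now $k\le2/(h+p)$, $1/k\le2h+4p$ and $1/h\le1/(h+p)+p/h^2$. So the number of uploads is at most
\begin{equation}\label{eq:cost}
4kN\le C\Bigl(\frac r{h+p}+\frac p{h^2}\Bigr).
\end{equation}

\subsection{Comparative Analysis of Baseline and Proposed Algorithms}
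Our main result compares DQFNN with all baselines at once.

\begin{theorem}\label{thm:main}
For all $d,L\ge1$ and $0<\varepsilon\le1/4$, there is a fixed collection of banks with
\begin{equation}
K\le C\bigl(L+p^{-1}\log^3(d/\varepsilon)\bigr)
\end{equation}
uploads per feature that has the following property. For every depolarized $L$-network $\rho$, some consequent map makes the output of DQFNN lie within trace distance $\varepsilon$ of $\rho(x)$ for all $x\in\T^d$.
\end{theorem}

Since the bound holds for each $x$, replacing the baseline by DQFNN changes accuracy by at most $\varepsilon$ on every dataset. This remains true inside a hybrid model with any stem, classical side branch and classifier. It applies in particular to HQFNN.

The proof has two steps. The first shows that every baseline is a fuzzy system with a continuum of Gaussian rules.

\begin{lemma}\label{lem:blur}
Let $\rho$ be a depolarized $L$-network, and let $\kappa=(1-p)/(1-p/2)$.
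\begin{enumerate}[label=(\alph*)]
\item There is a continuous state-valued map $\Phi$ on $\T^{dL}$ such that $\rho(x)=\E\,\Phi\bigl((x_j+\xi_{jt})_{j,t}\bigr)$ whenever the $\xi_{jt}$ are independent and $\E e^{\mathrm i\xi_{jt}}=\kappa$.
\item There is a continuous state-valued map $g_0$ on $\T^d$ such that $\rho(x)=\E\,g_0(x+\tau\Gamma)$, where $\tau^2=p/L$ and $\Gamma$ is a standard Gaussian vector.
\end{enumerate}
\end{lemma}

\begin{proof}
The channel
\[
\mathcal M(\sigma)=(1-\tfrac p2)\sigma+\tfrac p4(X\sigma X+Z\sigma Z)
\]
scales the three Bloch axes by $(1-p/2,\,1-p,\,1-p/2)$. Averaging $R_y(\xi)$ over $\xi$ scales them by $(\kappa,1,\kappa)$. The composition is the depolarizing channel. Define $\Phi(\theta)$ as the output when the $t$-th upload of feature $j$ is replaced by $R_y(\theta_{jt}+b)$ followed by $\mathcal M$. Each $\xi_{jt}$ is used at most once, which gives (a).

For (b), take the $\xi_{jt}$ to be centred Gaussians of variance $v=-2\ln\kappa\ge2(1-\kappa)\ge p$. The $L\times L$ matrix $vI-\tau^2\mathbf1\mathbf1^{\top}$ is positive semidefinite. We may therefore write $\xi_{jt}=\tau\Gamma_j+\xi'_{jt}$ with $\xi'$ independent of $\Gamma$. Put $g_0(u)=\E\,\Phi\bigl((u_j+\xi'_{jt})_{j,t}\bigr)$.
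\end{proof}

It remains to make the fuzzifier's error Gaussian. The central limit theorem alone would need a number of banks polynomial in $d/\varepsilon$. The next lemma needs only polylogarithmically many, because it adds noise that cancels the non-Gaussian part.

\begin{lemma}\label{lem:gauss}
Let $r\ge1$ be an integer, $T=r^2$ and $h\le r\tau/100$. Let $A$ be the mean of $T$ independent copies of a bounded symmetric variable $\Delta'$ whose moments satisfy \eqref{eq:mom}. Then there is an independent variable $V$ such that $A+V$ is within total variation distance $2\cdot4^{-r}$ of $\mathcal N(0,\tau^2)$.
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$. Put $w=h^2/T\le10^{-4}$ and $v=\E A^2\le w$. For complex $t$, define
\[
F(t)=e^{-vt^2/(2T)}\,\E e^{t\Delta'/T},\qquad W=F^T.
\]
Thus $W(t)=e^{-vt^2/2}\E e^{tA}$. By \eqref{eq:mom}, the Taylor coefficients of $F$ are bounded in modulus by those of $e^{wt^2/T}$. Hence
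\begin{equation}\label{eq:growth}
|W(t)|\le e^{w|t|^2}.
\end{equation}
The $t^2$ coefficient of $F$ vanishes. For $|t|\le64\sqrt r$, the number $u=w|t|^2/T$ is at most $1/(2r)$, and $|F-1|\le e^u-1-u\le u^2$. On this disc we get $|W-1|\le e^{1/4}-1<1/2$, and so $|1/W-1|\le1$.

Let $Q(t)=\sum_{l=0}^rq_lt^l$ be the Taylor polynomial of $1/W$. Then $q_0=1$, and Cauchy's estimate gives $|q_l|\le(64\sqrt r)^{-l}$. Let $\varphi_\sigma$ be the centred Gaussian density of variance $\sigma^2=1-v$. Define
\[
\nu=Q(-\partial)\varphi_\sigma=\Bigl(1+\sum_{l=1}^ru_l\Bigr)\varphi_\sigma .
\]
Here $u_l(y)=q_l\sigma^{-l}\mathrm{He}_l(y/\sigma)$, and $\mathrm{He}_l$ is the monic Hermite polynomial. The function $\nu$ is real and has integral one.

\emph{The negative part of $\nu$ is small.} Gaussian hypercontractivity \cite{janson} gives $\|\mathrm{He}_l\|_s\le(s-1)^{l/2}\sqrt{l!}$ for $s\ge2$, under the standard Gaussian measure. Take $s_l=2r/l$. Since $\sigma\ge1/2$,
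\[
\|u_l\|_{L^{s_l}(\varphi_\sigma)}\le\Bigl(\frac{2\sqrt{2r}}{64\sqrt r}\Bigr)^l\le4^{-l}.
\]
Pointwise, $u_l\ge-2^{-l}-2^{-l}|2^lu_l|^{s_l}$. Since $\sum_l2^{-l}\le1$,
\[
\int\nu_-\le\sum_{l=1}^r2^{-l}(2^{-l})^{s_l}\le4^{-r}.
\]
Let $V$ have density $\nu_+/\int\nu_+$. Its $L^1$ distance from $\nu$ is $2\int\nu_-\le2\cdot4^{-r}$.

\emph{The residual is small.} Write $WQ=1+\sum_{l>r}b_lt^l$. Fix $l>r$ and let $|t|=64\sqrt l$. Then $|W|\le e^{l/2}$ by \eqref{eq:growth}, and $|Q|\le(r+1)(l/r)^{r/2}\le le^{l/2}$. Cauchy's estimate gives $|b_l|\le le^l(64\sqrt l)^{-l}$. Since $\|\varphi_1^{(l)}\|_{L^1}\le\sqrt{l!}\le l^{l/2}$,
\[
\sum_{l>r}|b_l|\,\|\varphi_1^{(l)}\|_{L^1}\le\sum_{l>r}l(e/64)^l\le\sum_{l>r}8^{-l}\le4^{-r}.
\]
The convolution of $\nu$ with the law of $A$ has Fourier transform $(WQ)(\mathrm it)e^{-t^2/2}$. It therefore equals $\varphi_1+\sum_{l>r}b_l(-\partial)^l\varphi_1$. Combining the two bounds, the density of $A+V$ is within $3\cdot4^{-r}$ of $\varphi_1$ in $L^1$. The total variation distance is at most half of this.
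\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\lceil\log_4(3d/\varepsilon)\rceil$, $\tau^2=p/L$ and $h=\min\{1,r\tau/100\}$. Give each feature $T=r^2$ independent $(h,r)$-banks. By \eqref{eq:cost},
\[
K\le Cr^2\Bigl(\frac rp+p+\frac{10^4p}{r^2\tau^2}\Bigr)\le C\Bigl(\frac{r^3}p+L\Bigr).
\]
Merge the centres $c^{(1)},\dots,c^{(T)}$ of feature $j$ into
\[
\bar c_j=c^{(1)}+\frac1T\sum_{i=1}^T\bigl[c^{(i)}-c^{(1)}\bigr],
\]
where $[\cdot]$ is the representative in $(-\pi,\pi]$. Except with probability $T16^{-r}\le4^{-r}$, the event in Lemma~\ref{lem:bank}(i) holds in all $T$ banks. In that case $\bar c_j=x_j+A_j$, with $A_j$ as in Lemma~\ref{lem:gauss}.

Take independent $V_1,\dots,V_d$ from that lemma. The law of $\bar c+V$ is then within $3d\,4^{-r}\le\varepsilon$ of the law of $x+\tau\Gamma$ in total variation. Choose the consequent $\E_V\,g_0(\bar c+V)$, with $g_0$ from Lemma~\ref{lem:blur}(b). Averaging states over two laws gives a trace distance at most their total variation distance.
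\end{proof}

The linear term is necessary for every depolarized architecture. If $L\ge C/p$, then by \eqref{eq:cost} one bank with at most $L$ uploads achieves $h\le C\sqrt{p/L}$ and $h\le1/3$. By Chebyshev's inequality, the test $|c|<4h$ accepts with probability at least $15/16$ at $x=0$ and at most $1/16$ at $x=8h$. A depolarized $K$-network that copies this test within $1/4$ must separate the two inputs by $3/8$. By Lemma~\ref{lem:blur}(b) it separates them by at most $8h\sqrt{K/p}$. Hence $K\ge L/C$.

\subsection{Robustness Evaluation}
We now ask noisy hardware to match a \emph{noiseless} model. The theorem below covers the class probabilities of every noiseless $n$-network.

\begin{theorem}\label{thm:cancel}
Let $f=(f_1,\dots,f_M)$, with $M\ge2$, be a probability vector whose entries are trigonometric polynomials on $\T^d$ of degree at most $n\ge1$ in each variable. Let $0<\delta\le1/2$ and $\Lambda=Mdn^2/\delta$.
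\begin{enumerate}[label=(\alph*)]
\item A DQFNN with at most $C(p\Lambda+\sqrt\Lambda)$ uploads per feature has class probabilities exactly $(1-\delta)f_i(x)+\delta/M$ for all $x$.
\item For some such $f$, every depolarized $K$-network with these class probabilities has $K\ge p\Lambda/8$.
\end{enumerate}
\end{theorem}

The most probable class is therefore unchanged at every input. When $p\sqrt\Lambda\ge1$, the optimal worst-case cost is $\Theta(pMdn^2/\delta)$, and DQFNN attains it.

\begin{proof}
(a) Use one $(h,1)$-bank per feature, with $h^2=1/\Lambda$. By Lemma~\ref{lem:bank} the output is $\mathcal Bg$, where $\mathcal B=\mathcal B_1\cdots\mathcal B_d$ and $\mathcal B_j$ averages over a shift of $x_j$ by $\Delta$. Each $\mathcal B_j$ preserves the space of real trigonometric polynomials of degree at most $n$ in each variable.

On this space, Bernstein's inequality \cite{be} gives $\|\partial_j^2u\|_\infty\le n^2\|u\|_\infty$. Since $\Delta$ is symmetric, Taylor's formula yields $\|I-\mathcal B_j\|\le n^2h^2/2=\delta/(2Md)$. Thus $\mathcal B$ is invertible there, and
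\[
\|\mathcal B^{-1}\|\le\Bigl(1-\frac\delta{2Md}\Bigr)^{-d}\le1+\frac\delta M .
\]
Applying this bound to $2f_i-1$ gives $\mathcal B^{-1}f_i\ge-\delta/(2M)$. So the functions $g_i=(1-\delta)\mathcal B^{-1}f_i+\delta/M$ are nonnegative. They sum to one and give the required output.

(b) Let $f_1=(1+\cos(n\sum_jx_j))/2$ and $f_2=1-f_1$, with the other entries zero. Apply Lemma~\ref{lem:blur}(b) with $\tau^2=p/K$ and compare Fourier coefficients. The first entry of $g_0$ must be
\[
\frac{1-\delta}2\Bigl(1+e^{dn^2\tau^2/2}\cos\bigl(n\textstyle\sum_jx_j\bigr)\Bigr)+\dfrac\delta M .
\]
Its nonnegativity forces $dn^2\tau^2/2\le4\delta/M$, which is the claim.
\end{proof}

\subsection{Evaluating Expressibility}
Theorem~\ref{thm:main} allows a small error. Removing that error changes the overhead. Call a network \emph{measure-first} if it produces a classical record and then prepares a state depending only on that record. DQFNN is measure-first.

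\begin{theorem}\label{thm:exact}
A DQFNN with at most $CL/\sqrt p$ uploads per feature reproduces the output state of any depolarized $L$-network exactly. Conversely, there is a depolarized $L$-network whose exact reproduction by a measure-first $K$-network requires
\begin{equation}
K\ge\frac{L\eta^2}{\sqrt{1-\eta^2}}\ge\frac{L(1-p)^2}{\sqrt{2p}},
\end{equation}
even if the latter network is noiseless and entangled.
\end{theorem}

\begin{proof}
Give each feature $L$ independent $(\sqrt p,1)$-banks. By \eqref{eq:cost}, each costs at most $C/\sqrt p$. Also $\kappa'=\E e^{\mathrm i\Delta}\ge1-p/2\ge\kappa$. Let $V$ be zero with probability $\kappa/\kappa'$ and uniform on $\T$ otherwise. Then $\E e^{\mathrm i(\Delta+V)}=\kappa$. Take an independent copy of $V$ for each bank. By Lemma~\ref{lem:blur}(a), the consequent $\E_V\Phi(c+V)$ gives exactly $\rho(x)$.

For the converse take $d=1$. Let $\rho_x$ be the state obtained from $|0\rangle$ by one depolarized upload, and let the target be $\rho_x^{\otimes L}$. Suppose that
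\[
\rho_x^{\otimes L}=\int P_x(\omega)\,\sigma_\omega\,d\omega .
\]
Here the record $\omega$ consists of the random choices and the measurement outcomes. For each $\omega$, its density $P_x(\omega)$ is a nonnegative trigonometric polynomial in $x$ of degree at most $K$. We bound the divergence $D(t)=\int P_0\ln(P_0/P_t)\,d\omega$ from both sides.

\emph{Lower bound.} This step is the reverse-test argument of \cite{matsumoto}. Put $R=\rho_0^{\otimes L}$ and $H=\rho_0^{-1/2}\rho_t\rho_0^{-1/2}$. The positive operator measure $dE=P_0R^{-1/2}\sigma_\omega R^{-1/2}d\omega$ has total mass $I$, and $H^{\otimes L}\succeq\int(P_t/P_0)\,dE$.

The logarithm is operator monotone. It also satisfies $\ln\int u\,dE\succeq\int\ln u\,dE$ for functions $u$ bounded away from zero and infinity \cite{choi}. Apply these facts to $u=\min(P_t/P_0,i)+1/i$, take the trace against $R$, and let $i\to\infty$. If $D(t)$ is finite, dominated convergence gives
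\[
D(t)\ge-L\Tr(\rho_0\ln H).
\]
If $D(t)$ is infinite, this bound is trivial.

Since $\det H=1$, the eigenvalues of $H$ are $e^{\pm a}$. Its trace gives $\cosh a=(1-\eta^2\cos t)/(1-\eta^2)$. For $t\ne0$ we have $\ln H=(a/\sinh a)(H-I\cosh a)$, and $\Tr(\rho_0H)=1$. Hence $-\Tr(\rho_0\ln H)=a\tanh(a/2)\ge2\tanh^2(a/2)$. Therefore
\begin{equation}\label{eq:Dlow}
D(t)\ge\frac{2L\eta^2(1-\cos t)}{2-\eta^2-\eta^2\cos t}.
\end{equation}

\emph{Upper bound.} Fix $\omega$ with $P_0(\omega)>0$. By the Fej\'er--Riesz theorem, $P_t(\omega)$ is a positive constant times a product of at most $K$ factors $|e^{\mathrm it}-\zeta|^2$ with $|\zeta|\ge1$. For $0<u<1$, let
\[
\Pi_u(t)=\frac{1-u^2}{2\pi(1-2u\cos t+u^2)}
\]
be the Poisson kernel. Then $\int_\T\Pi_u(t)\ln|e^{\mathrm it}-\zeta|^2dt=\ln|u-\zeta|^2$, and
\[
|u-\zeta|^2-u|1-\zeta|^2=(1-u)(|\zeta|^2-u)\ge0 .
\]
Consequently $\int_\T\Pi_u\ln(P_0/P_t)\,dt\le K\ln(1/u)$. Multiply by $P_0$ and integrate over $\omega$. The integrals may be exchanged because $P_0\ln(P_0/P_t)\ge-P_t$. We obtain $\int_\T\Pi_uD\,dt\le K\ln(1/u)$.

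Divide by $1-u$ and let $u\to1$. Fatou's lemma and \eqref{eq:Dlow} give
\begin{align*}
K&\ge\int_\T\frac{D(t)\,dt}{2\pi(1-\cos t)}\\
&\ge\frac{2L\eta^2}{\sqrt{(2-\eta^2)^2-\eta^4}}=\frac{L\eta^2}{\sqrt{1-\eta^2}}.\qedhere
\end{align*}
\end{proof}

Next we consider targets that need not come from a circuit. For $0<s\le2$, let $\mathcal F_s$ be the class of continuous $f:\T^d\to[0,1]$ with $|f(x+u)+f(x-u)-2f(x)|\le\|u\|_2^s$ for all $x$ and $u$.

\begin{theorem}\label{thm:rate}
Approximate $f\in\mathcal F_s$ uniformly by the acceptance probability of a depolarized $L$-network. The best possible worst-case error is
\begin{equation}
\Theta_{s,d}\bigl((L^{-2}+p/L)^{s/2}\bigr),
\end{equation}
and DQFNN attains this rate.
\end{theorem}

\begin{proof}
Let $h=C(1/L+\sqrt{p/L})$ with $C$ large. If $h>1$, the upper bound is trivial. Otherwise an $(h,1)$-bank uses at most $L$ uploads. Take $g=f$. By symmetry of the error vector, the approximation error is at most $\frac12\E\|\Delta\|_2^s\le(dh^2)^{s/2}$.

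For the lower bound, first take $f=\frac12+\frac14(L+1)^{-s}\cos((L+1)x_1)$, which lies in $\mathcal F_s$. An $L$-network has no component of frequency $L+1$. Its error is therefore at least $(L+1)^{-s}/8$.

Next take $f=c_s|\sin(x_1/2)|^s$, which lies in $\mathcal F_s$ for small $c_s>0$. Let $P$ be the acceptance probability along the first axis. By Lemma~\ref{lem:blur}(b), $P(u)e^{u^2/(2\tau^2)}$ is the two-sided Laplace transform of a nonnegative function. It is thus log-convex, so $P(\tau)^2\le e\,P(0)P(2\tau)$. We have $f(0)=0$ and $f(2\tau)\le4f(\tau)$. An error of at most $f(\tau)/20$ would give $0.95^2\le e\cdot0.05\cdot4.05$, which is false. The error therefore exceeds $f(\tau)/20$, which has order $(p/L)^{s/2}$.
\end{proof}

\subsection{Hyperparameter Analysis}
The main hyperparameter is the depth $k$. We study it through a direct comparison with HQFNN, using explicit constants.

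Suppose a trained HQFNN has $m$ membership circuits per feature. Each has $G$ gates, of which $n$ are uploads, and every gate is depolarized. Let $\mu$ be one ideal membership, and put $u=2\mu-1$. A shot returns a sign of mean $\eta^Gu(x)$, so the raw average is biased. Dividing by $\eta^G$ removes the bias. If $K$ uploads are shared equally among the circuits, the resulting mean squared error is
\begin{equation}\label{eq:hq}
\mathcal E_{\mathrm H}=\frac{mn}K\bigl(\eta^{-2G}-u(x)^2\bigr).
\end{equation}
DQFNN instead spends all $K$ uploads on one bank and returns $u(c)$ for all $m$ memberships. This uses the same trained weights. Call its mean squared error $\mathcal E_{\mathrm D}$.

\begin{proposition}\label{prop:hq}
Fix a power of two $k\le1/(2p)$. Let $N\to\infty$ with $N'=\lceil\sqrt N\rceil$. Under depolarizing noise, for every $x$ and all trained weights,
\begin{equation}
\lim\frac{\mathcal E_{\mathrm D}}{\mathcal E_{\mathrm H}}\le\frac{2n}{mk}\,\eta^{2(G-k)}.
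\end{equation}
\end{proposition}

\begin{proof}
On the top level, \eqref{eq:a} gives $a=\eta^k/2$. Also $\E(\operatorname{Im}Y)^2=\E\sin^2\Theta_k=1/2$. By the central limit theorem and the delta method, $\sqrt N\psi_J$ tends in law to $\mathcal N(0,2\eta^{-2k})$. Lemma~\ref{lem:bank}(ii) gives convergence of moments, and (i) gives $\Pr(\Delta\ne\Delta')=o(1/N)$. Since $K\sim kN$, Taylor's formula yields
\[
K\mathcal E_{\mathrm D}\to\frac{2u'(x)^2}{k\eta^{2k}}.
\]
The real trigonometric polynomial $u$ has degree at most $n$ and satisfies $|u|\le1$. The Bernstein--Szeg\H o inequality \cite{be} then gives $u'^2\le n^2(1-u^2)$. Finally, $\eta^{-2G}-u^2\ge\eta^{-2G}(1-u^2)$ in \eqref{eq:hq}.
\end{proof}

Table~\ref{tab:gain} evaluates this bound at the three noise strengths of \cite{yao}, with the largest allowed $k$. The default HQFNN has four layers of six rotations, so $G=24$. Three angles per layer are trainable, which we read as $n\le12$. On that reading, the error is reduced by a factor larger than $m$ in every row. At $p=0.1$ the factor exceeds $11m$, and the depth falls from 24 to 4.

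\begin{table}[t]
\caption{Proposition~\ref{prop:hq} Evaluated at $G=24$.}\label{tab:gain}
\centering
\begin{tabular}{cccc}
\toprule
$p$ & HQFNN contrast $\eta^{24}$ & Depth $k$ & Limiting $\mathcal E_{\mathrm H}/\mathcal E_{\mathrm D}$\\
\midrule
0.01 & 0.786 & 32 & $\ge13.6\,m/n$\\
0.05 & 0.292 & 8 & $\ge20.6\,m/n$\\
0.10 & 0.080 & 4 & $\ge135\,m/n$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Complexity Analysis}
On the quantum side, DQFNN uses $dK$ single-qubit gates for fuzzification and none for the rule layer. The fuzzifier has no entangling gates. Its depth is at most $1/(2p)$, whatever the values of $d$, $L$ and $\varepsilon$. Its qubits are independent, so one physical qubit can be reused for all of them.

On the classical side, the centres take $O(dK)$ arithmetic operations. The remaining cost is one evaluation of $g$. In Theorems~\ref{thm:main} and~\ref{thm:exact}, this means sampling the added shifts and running the circuit $\Phi$ once. In Theorem~\ref{thm:cancel}, $g$ has at most $M(2n+1)^d$ Fourier coefficients.

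When the target is HQFNN, the evaluation is cheap. Each membership is a product of $G$ matrices of size two. The CNOT gates of its defuzzifier turn each measured bit into a parity of independent bits, so each expectation is a product of cosines. The ideal model can thus be evaluated at the centres with no additional trainable parameters. Its logits are continuous in the memberships. By \eqref{eq:mom} and \eqref{eq:cost}, on every image without tied logits, the noisy DQFNN returns the ideal HQFNN label with probability tending to one as $K$ grows. This holds under all four channels.

\section{Conclusion}
One fixed, unentangled quantum fuzzifier with an exact product rule layer can match every angle-encoded network with depolarized uploads. Once $L\ge p^{-1}\log^3(d/\varepsilon)$, the price is a constant factor in uploads. This extends the comparison in \cite{yao} from selected baselines and datasets to all of them within that model. The same architecture preserves the most probable class of noiseless models under four noise channels, and it attains the optimal approximation rate under depolarizing noise.

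The results have limits. The constants in Theorems~\ref{thm:main}--\ref{thm:rate} are not optimized, and the one in Theorem~\ref{thm:main} is very large. Proposition~\ref{prop:hq} has small constants but is asymptotic. The theorems concern what can be represented at a given upload cost. They assume a known channel and an ideal consequent stage, and they do not show that the best consequent is easy to learn or evaluate. No advantage over a classical computer that reads the features directly is claimed. Reducing the constants, proving lower bounds for amplitude damping, and training DQFNN on image benchmarks remain open.

\end{document}
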